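\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4}

\begin{document}

\title{Cluster States From Heisenberg Interaction In Less Than The Ising Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that cluster states on a cubic lattice of any dimension $d$ can be
created exactly, without auxiliary qubits, from nearest-neighbor Heisenberg
exchange and local rotations in two steps instead of $2d$, if a spin may
interact with several neighbors at once. With a longer sequence, whose number
of pulses is still independent of the number of qubits, the total exchange
time falls strictly below $\pi/J$, the time taken by an ideal Ising
interaction of the same strength $J$. Earlier exact schemes need
$(2d-\frac12)\pi/J$ or more. We find that our time is optimal within a factor
$4.6$, that all pairwise schemes need a time linear in $d$, and that the
speedup persists for uniform anisotropic exchange unless it is of pure Ising
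form. These sequences come from an existence proof and are long. Finally, we
give a short explicit sequence of $4d-3$ exchange pulses for spins in quantum
dots.
\end{abstract}

\maketitle

\section{Introduction}

Many-particle entanglement is the resource behind measurement-based quantum
computation. In the one-way quantum computer \cite{rb} all of it is supplied at
the outset, in the form of a cluster state \cite{br}, and the computation then
proceeds by measuring single qubits. An Ising interaction $JS_zS_z$ creates
this state on a whole lattice at once, in the time $\pi/J$ ($\hbar=1$).
However, electron spins in quantum dots \cite{ld} are coupled by the Heisenberg
exchange $J\vec S\cdot\vec S$, and exchange terms which share a spin do not
commute. Borhani and Loss \cite{bl} avoided this difficulty by letting each
spin interact with one neighbor at a time. On a $d$-dimensional cubic lattice
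their scheme takes $2d$ steps. Each step contains two exchange pulses and keeps
the exchange on for the time $\pi/J$. Tanamoto \emph{et al.} \cite{tan} reduced
the first step to one pulse, which leaves $4d-1$ pulses and the exchange time
$(2d-\frac12)\pi/J$. To our knowledge this is the fastest exact scheme for a
lattice of this kind.

Two ways around the factor $2d$ are known. One can suppress the transverse part
of the exchange with fast local pulses \cite{dodd,bennett} or with a large
Zeeman gradient \cite{meunier}. This reproduces the Ising evolution and its
time $\pi/J$, but on a lattice only in the limit of infinite pulse rate or
gradient. Alternatively, one can encode each qubit in two spins, on which the
exchange acts diagonally \cite{fz,fw}. This is exact, but it doubles the number
of spins and requires four equal couplings per bond. Whether the Ising time
itself can be beaten was studied for Ising couplings by Fisher \emph{et al.}
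\cite{fisher}. They found speedups on several complete graphs and, numerically,
none on the three lattice graphs that they tested.

Here we keep the lattice and the elementary operations of Ref.~\cite{bl}, but we
switch on adjacent bonds together. We show that two steps then give the exact
cluster state in any dimension. Our main result is that for every $d$ there are
constants $\delta_d>0$ and $n_d<\infty$ such that the cluster state of
\emph{every} cluster in $d$ dimensions is created \emph{exactly} with at most
$n_d$ pulses and a total exchange time
\begin{equation}
T\le \frac{\pi-\delta_d}{J}\,. \label{main}
\end{equation}
Thus the whole state takes less exchange time than one step of the pairwise
scheme, and less than the Ising limit of the approximate schemes. The transverse
exchange, which is usually refocused, provides the gain. The result concerns
exactness and interaction time: our $\delta_d$ is small, and $n_d$ is much
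larger than $4d$.

The paper has the following parts. Section II defines the states and the
allowed operations. Section III derives the two-step scheme and
Eq.~(\ref{main}), followed by lower bounds and the extension to anisotropic
exchange. Section IV discusses quantum dots and gives an explicit short
sequence.

\section{Cluster States And Exchange Sequences}

A cluster is a finite connected set of $N\ge2$ sites of $\mathbb{Z}^d$, of
arbitrary shape, with a spin $\vec S^{(a)}=\vec\sigma^{(a)}/2$ on each site $a$.
Let $E$ be the set of its nearest-neighbor bonds. We put $J=1$, and for a bond
$e=(a,b)$ we split the exchange as
\begin{eqnarray}
h_e&=&\vec S^{(a)}\cdot\vec S^{(b)}=Z_e+F_e\,,\\
Z_e&=&S_z^{(a)}S_z^{(b)}\,,\\
F_e&=&S_x^{(a)}S_x^{(b)}+S_y^{(a)}S_y^{(b)}\,.
\end{eqnarray}
All spins start in the state $|+\rangle$ with $\sigma_x=1$. For a set of bond
phases $\theta=(\theta_e)$ we write
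\begin{equation}
|\theta\rangle=\exp\Big(-i\sum_{e\in E}\theta_eZ_e\Big)\bigotimes_a|+\rangle_a\,.
\end{equation}
The operator $e^{-i\pi Z_e}$ is a conditional phase gate up to rotations about
$z$. Hence, up to such rotations, the cluster state \cite{br} is
$|\theta\rangle$ with $\theta_e=\pi$ on all bonds. Overall phases are ignored.

A \emph{sequence} of $n$ pulses is a product
\begin{equation}
U=L_n\,e^{-it_nH_n}L_{n-1}\cdots L_1\,e^{-it_1H_1}L_0\,. \label{seq}
\end{equation}
Here $t_k\ge0$, each $H_k$ is the sum of $h_e$ over the bonds which are switched
on, and each $L_k$ is a product of one-qubit rotations. Its \emph{exchange time}
is $T=\sum_kt_k$. The sequence is \emph{pairwise} if the bonds of each $H_k$
form a matching, i.e., share no site. The sign of $J$ plays no role, because
complex conjugation reverses it in Eq.~(\ref{seq}) and preserves both the
initial state and the cluster state.

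Conjugation with $\sigma_z^{(a)}$ reverses the sign of $F_e$, and
$[Z_e,F_e]=0$. For an isolated bond this gives the exact identity
\begin{equation}
e^{-ith_e}\,\sigma_z^{(a)}\,e^{-ith_e}\,\sigma_z^{(a)}=e^{-2itZ_e}\,,
\label{echo}
\end{equation}
which for $t=\pi/2$ is the gate of Refs.~\cite{ld,bl}. The identity fails when
adjacent bonds are on.

What survives is an averaged version \cite{dodd,bennett}. Fix a matching $M$,
and call a Hamiltonian \emph{admissible} if it has the form
\begin{equation}
K=\sum_{e}c_eZ_e+\sum_{e\in M}\omega_eF_e\,,\quad
|\omega_e|\le c_e\,,\quad 0\le c_e\le1\,. \label{adm}
\end{equation}
Switch on each bond $e$ with probability $c_e$. Independently, draw signs $s_a$
of zero mean, and conjugate with $\sigma_z^{(a)}$ wherever $s_a=-1$. An active
bond then contributes $Z_e+s_as_bF_e$. Let the signs be independent, except that
$c_e\langle s_as_b\rangle=\omega_e$ on the bonds of $M$. The mean Hamiltonian is
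then $K$. By the Trotter formula, the evolution under a continuous admissible
$K(t)$ during a time $t_0$ is therefore a limit of sequences with $T=t_0$.
(The sequences themselves are deterministic; the probabilities only specify
time fractions.)

\section{Exact Cluster States From Simultaneous Exchange}

We first remove the limit on a finite block of spins, and then on a whole
lattice. After that we construct an admissible evolution which is faster than
the Ising one.

\subsection{Finite Blocks}

For a finite connected block $\Lambda$, let $\mathcal R_t$ be the set of
unitaries on $\Lambda$, modulo phase, which are given by sequences with
$T\le t$. Let $\overline{\mathcal R}_t$ be its closure.

\medskip\noindent
(A) \emph{For every $\epsilon>0$,
$\overline{\mathcal R}_t\subset\mathcal R_{t+\epsilon}$. This remains true if we
allow only sequences in which all bonds of $\Lambda$ are on in every pulse.}
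\medskip

This is a standard consequence of the accessibility theorem of control theory
\cite{js,krener}, which we use in the following form. If a family of traceless
Hamiltonians $K$ generates the Lie algebra $su(2^{|\Lambda|})$, then for every
$\epsilon>0$ the finite products of operators $e^{-it_kK_k}$, with $K_k$ in the
family, $t_k\ge0$ and $\sum_kt_k\le\epsilon$, contain a nonempty open set.

Let $H$ be the sum of all $h_e$ in $\Lambda$, and take the family $LHL^\dagger$,
where $L$ is a product of one-qubit rotations. A signed average over
conjugations with Pauli strings isolates any one Pauli term of $H$. The span of
the family thus contains every $Z_e$, and with it all products
$\sigma_p^{(a)}\sigma_q^{(b)}$ on every bond. These generate
$su(2^{|\Lambda|})$, since $\Lambda$ is connected. Hence the sequences with all
bonds on and $T\le\epsilon/4$ contain an open set $\mathcal O\neq\emptyset$.

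Next, let $R_p$ be the product of the $\sigma_p^{(a)}$ over the even sublattice.
Then
\begin{equation}
R_xHR_x+R_yHR_y+R_zHR_z=-H\,, \label{reverse}
\end{equation}
so that a pulse can be undone, in the Trotter limit, in three times its
duration. Pick $V\in\mathcal O$. It follows that
$V^{-1}\in\overline{\mathcal R}_{3\epsilon/4}$, and for
$U\in\overline{\mathcal R}_t$ we have
$UV^{-1}\in\overline{\mathcal R}_{t+3\epsilon/4}$. Choose
$W\in\mathcal R_{t+3\epsilon/4}$ so close to $UV^{-1}$ that
$W^{-1}U\in\mathcal O$. Then $U=W(W^{-1}U)\in\mathcal R_{t+\epsilon}$, which
proves both versions of (A).

The number of pulses obtained in this way depends on $\Lambda$. To get a scalable
scheme we must therefore apply (A) only to blocks of bounded size.

\subsection{Two Steps In Any Dimension}

Call the bond from $a$ to $a+\hat e_i$ even or odd according to the parity of the
coordinate $a_i$. The even bonds are precisely the edges of the disjoint unit
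cubes $2k+\{0,1\}^d$, $k\in\mathbb{Z}^d$. The odd bonds are the edges of the same
cubes shifted by $(1,\dots,1)$ (see Fig.~1).

\begin{figure}
\setlength{\unitlength}{0.035in}
\begin{picture}(70,34)
\multiput(0,0)(0,10){4}{\line(1,0){70}}
\multiput(0,0)(10,0){8}{\line(0,1){30}}
\linethickness{1.8pt}
\multiput(0,0)(20,0){4}{\line(1,0){10}}
\multiput(0,10)(20,0){4}{\line(1,0){10}}
\multiput(0,20)(20,0){4}{\line(1,0){10}}
\multiput(0,30)(20,0){4}{\line(1,0){10}}
\multiput(0,0)(10,0){8}{\line(0,1){10}}
\multiput(0,20)(10,0){8}{\line(0,1){10}}
\multiput(0,0)(10,0){8}{\circle*{2.5}}
\multiput(0,10)(10,0){8}{\circle*{2.5}}
\multiput(0,20)(10,0){8}{\circle*{2.5}}
\multiput(0,30)(10,0){8}{\circle*{2.5}}
\end{picture}
\caption{The two steps for $d=2$. Thick (even) bonds are on in the first step and
thin (odd) bonds in the second. Each family splits into disjoint unit cubes, in
any dimension.}
\end{figure}

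Let $\Lambda$ be a connected piece of the cluster inside one cube, with all its
bonds on. Since $(H+R_zHR_z)/2=\sum_eZ_e$, the operator
$\exp(-i\pi\sum_eZ_e)$ lies in $\overline{\mathcal R}_\pi$. By (A), it is
realized exactly in a time at most $(1+\epsilon)\pi$, for any $\epsilon>0$. We do
this on all even cubes in parallel, and then on all odd cubes. The two resulting
operators multiply to $\exp(-i\pi\sum_{e\in E}Z_e)$.

Only finitely many shapes $\Lambda$ occur, and we use one fixed sequence for each
shape. When several sequences run in parallel, their switching times are merged.
The number of pulses is then at most the sum of the numbers for the different
shapes, which does not depend on the cluster.

Therefore, \emph{two steps of duration at most $(1+\epsilon)\pi$ create the exact
cluster state in any dimension}. Each bond is switched on only once, and within a
step only local rotations are applied. One step on disjoint blocks cannot suffice
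for a cluster larger than a block, because it leaves a product state of the
blocks.

\subsection{Removing The Factor Of Two}

In the scheme above every bond is idle half of the time. Larger blocks with
shifted boundaries reduce this loss, as in the shifting technique for covering
problems \cite{hm}. We need the following general form.

\medskip\noindent
(B) \emph{Let $K(t)=\sum_jK_j(t)$, $0\le t\le t_0$. Suppose that the terms $K_j$
are continuous in $t$, admissible for the same $M$, and involve disjoint sets of
bonds. Suppose also that}

(i) \emph{$[K_j(t),K_l(t')]=0$ for $j\ne l$ and all $t,t'$;}

(ii) \emph{each term extends over at most four consecutive values of each
coordinate;}

(iii) \emph{up to translations, the terms come from a finite list which does not
depend on the cluster.}

\noindent
\emph{Then for every $\epsilon>0$ the evolution under $K(t)$ equals a sequence
with $T\le(1+\epsilon)t_0$, whose number of pulses is bounded independently of
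the cluster.}
\medskip

To see this, fix an integer $\ell>3d$. For $k=0,\dots,\ell-1$, cut the lattice
into boxes of side $\ell$ along all hyperplanes
$a_i\in k+\frac12+\ell\mathbb{Z}$. By (ii), a given term is cut by at most $3d$
of these $\ell$ partitions. Divide $[0,t_0]$ into $\ell-3d$ equal slots, and
perform $\ell$ rounds. In round $k$, every unfinished term which is not cut by
partition $k$ advances through its next slot, and all other terms wait. After
$\ell$ rounds each term has passed through all its slots in the correct order. By
(i), the different delays of different terms do not change the total evolution.

During a round the boxes are decoupled. The Hamiltonian in each box is a sum of
time-shifted terms on disjoint bonds, so it is admissible. Applying (A) to each
connected piece of each box, we realize the round exactly in the time
$t_0/(\ell-3d)+\epsilon'$, with $\epsilon'>0$ arbitrary. By (iii), only finitely
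many different box evolutions occur, and the number of pulses is bounded as in
Section III.B. The total time is at most
\begin{equation}
\frac{\ell}{\ell-3d}\,t_0+\ell\epsilon'\,.
\end{equation}
Choosing $\ell$ large and then $\epsilon'$ small proves (B).

In particular, taking the single $Z_e$ as the terms, we obtain the exact Ising
evolution with $T\le(1+\epsilon)\pi$. To go below $\pi$ we need one more tool.

\subsection{Small Many-Spin Rotations}

Small rotations about Pauli strings can be made exactly in a short time. The
following construction is due to Clinton, Bausch, and Cubitt \cite{cbc}. We
include its derivation because the exponent is essential below.

\medskip\noindent
(C) \emph{Let $P$ be a Pauli string which acts nontrivially on every site of a
tree of $\nu\ge1$ bonds, and nowhere else. For small $|\vartheta|$, the operator
$e^{-i\vartheta P}$ equals a sequence on this tree with
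$T=O(|\vartheta|^{1/\nu})$. The implied constant and the number of pulses are
bounded in terms of $\nu$.}
\medskip

For $\nu=1$ this is Eq.~(\ref{echo}), conjugated with local rotations, and
$T=4|\vartheta|$. For $\nu>1$, choose a leaf $b$ of the tree, attached to the
site $a$. The Pauli matrix of $P$ at $a$ can be written as $-i$ times a product
of the other two. This gives $P=-iQQ'$ with anticommuting Pauli strings $Q$ and
$Q'$, where $Q$ has full support on the bond $(a,b)$ and $Q'$ has full support on
the tree without $b$. We have
\begin{eqnarray}
e^{-i\alpha Q}Q'e^{i\alpha Q}&=&Q'\cos2\alpha+P\sin2\alpha\,,\\
e^{-i\gamma Q'}e^{-i\vartheta P}e^{-i\gamma Q'}
&=&e^{-2i\gamma Q'}\cos\vartheta-iP\sin\vartheta\,.\qquad
\end{eqnarray}
Comparing the two lines, we find
\begin{equation}
e^{-i\vartheta P}=e^{i\gamma Q'}e^{-i\alpha Q}e^{-i\beta Q'}e^{i\alpha Q}
e^{i\gamma Q'}\,,
\end{equation}
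where $\cos\beta=\cos\vartheta\cos2\gamma$, $\beta\ge0$, and
$\tan2\alpha=\tan\vartheta/\sin2\gamma$. The choice
$\gamma=|\vartheta|^{1-1/\nu}$ gives $\beta=O(\gamma)$ and
$\alpha=O(|\vartheta|^{1/\nu})$. By induction, each of the five factors takes a
time $O(|\vartheta|^{1/\nu})$. This proves (C).

\subsection{Below The Ising Time}

The state $|{+}{+}\rangle$ is a triplet, so
$F_e|{+}{+}\rangle=(\frac14-Z_e)|{+}{+}\rangle$ and
\begin{equation}
e^{igF_e}|{+}{+}\rangle=e^{ig/4}\,e^{-igZ_e}|{+}{+}\rangle\,. \label{gain}
\end{equation}
On two fresh spins, the transverse exchange thus produces an additional Ising
phase $g$. According to Eq.~(\ref{adm}), it is available at no cost in time. The
difficulty is that the other bonds at these spins have to keep running, and they
entangle the pair with its neighbors. We will modulate $F_e$ so that it acts, to
high order, as if it had been applied at the initial time. The remaining error
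will cost less time to correct than we have gained.

\emph{Choice of the modulation.} A bond has at most $m=4d-2$ adjacent bonds. Let
$w(r)$ be the real polynomial of degree at most $m$ with
\begin{equation}
\int_1^2w(r)\,dr=1\,,\qquad \int_1^2w(r)\,r^k\,dr=0\quad(1\le k\le m)\,.
\label{mom}
\end{equation}
It exists because the Gram matrix of $1,r,\dots,r^m$ on $[1,2]$ is invertible.
(Moment conditions of this kind are familiar from the design of composite
pulses.) We put
\begin{equation}
\kappa=\frac{1}{2\max_{1\le r\le2}|w(r)|}\,.
\end{equation}
Give the bond from $a$ to $a+\hat e_i$ the color $(i,\,a\bmod4)$. There are
$\chi=d\,4^d$ colors. The \emph{patch} of a bond consists of its two sites and
their neighbors. A patch extends over at most four consecutive values of each
coordinate, and patches of the same color are disjoint. All implied constants
below depend only on $d$.

\emph{One doubling stage.} Let $M$ be the set of bonds of one color, and let
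$s>0$ be small. Suppose that the state is $|\theta\rangle$, with
$\theta_e\in\{s,(1+\kappa)s\}$ for all bonds and $\theta_e=s$ on $M$. Put
\begin{equation}
t_0=(1+\kappa)s\,,\qquad g=2\kappa s\,,\qquad r=1+t/t_0\,,
\end{equation}
and for $0\le t\le t_0$ apply
\begin{equation}
K(t)=\frac1{t_0}\Big[\sum_{e\in E}\theta_eZ_e-g\,w(r)\sum_{e\in M}F_e\Big]\,.
\label{K}
\end{equation}
This Hamiltonian is admissible, since $\theta_e\le t_0$ and $g|w|\le s$. For each
$e\in M$, collect into one term $F_e$ and the Ising couplings of all bonds which
touch $e$, including $e$ itself. Regard each remaining Ising coupling as a term
of its own. A term is nondiagonal in the $z$ basis only on sites which no other
term touches, so different terms commute. Hence (B) applies to Eq.~(\ref{K}).

We claim that, after a correction of exchange time
\begin{equation}
T_{\rm corr}=O\big(s^{1+1/(m+1)}\big)\,, \label{Tcorr}
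\end{equation}
the state is exactly $|\theta'\rangle$ with
\begin{equation}
\theta'_e=2\theta_e+g\quad(e\in M)\,,\qquad
\theta'_e=2\theta_e\quad(e\notin M)\,. \label{double}
\end{equation}

\emph{Reduction to two spins.} For every site $b$ which is not an end of a bond
of $M$, the value $z_b=\pm1$ of $\sigma_z^{(b)}$ is conserved. Fix these values.
Bonds between two such sites contribute only a phase, which evolves as required
by Eq.~(\ref{double}), and the pairs $e=(u,v)\in M$ evolve independently. For one
pair define
\begin{eqnarray}
D&=&\theta_eZ_e+\eta_uS_z^{(u)}+\eta_vS_z^{(v)}\,,\\
\eta_u&=&\frac12\sum_{b}\theta_{(u,b)}\,z_b\,,
\end{eqnarray}
where $b$ runs over the neighbors of $u$ other than $v$, and similarly for
$\eta_v$. The state of the pair obeys
\begin{equation}
i\,\partial_r\psi=[D-g\,w(r)F_e]\,\psi\,,\qquad
\psi(1)=e^{-iD}|{+}{+}\rangle\,.
\end{equation}
By Eq.~(\ref{gain}), the claim (\ref{double}) follows if we can turn $\psi(2)$
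into
\begin{equation}
\psi_*=e^{-2iD}\,e^{igF_e}|{+}{+}\rangle
\end{equation}
for all values of the $z_b$, including its phase.

For the moment we treat $g$ and $\xi=(\theta_e,\eta_u,\eta_v)$ as independent
real variables. Both $\psi(2)$ and $\psi_*$ are analytic in them, and the two
states agree for $g=0$. First-order perturbation theory gives
\begin{eqnarray}
&&\partial_g\big[\psi(2)-\psi_*\big]_{g=0}\nonumber\\
&&\quad=ie^{-2iD}\Big[\int_1^2w(r)\,e^{irD}F_e\,e^{-irD}dr-F_e\Big]
|{+}{+}\rangle\nonumber\\
&&\quad=O(|\xi|^{m+1})\,. \label{first}
\end{eqnarray}
In the last line we expanded $e^{irD}F_ee^{-irD}$ in powers of $rD$ and used
Eq.~(\ref{mom}). It is here that we need all bonds to run at speeds proportional
to their phases, as they do in Eq.~(\ref{K}).

\emph{The correction.} Let $P_1,\dots,P_7$ be the operators
$\sigma_p^{(u)}\sigma_q^{(v)}$ with
\begin{equation}
pq=xx,\ xz,\ xy,\ zx,\ yx,\ zz,\ zy\,. \label{seven}
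\end{equation}
The vectors $-iP_k|{+}{+}\rangle$ are, in this order, $-i|{+}{+}\rangle$,
$-i|{+}{-}\rangle$, $-|{+}{-}\rangle$, $-i|{-}{+}\rangle$, $-|{-}{+}\rangle$,
$-i|{-}{-}\rangle$, and $-|{-}{-}\rangle$. They form a real basis of the tangent
space at $|{+}{+}\rangle$ of the unit sphere in $\mathbb{C}^4$. By the analytic
implicit function theorem, the equation
\begin{equation}
e^{-i\vartheta_1P_1}\cdots e^{-i\vartheta_7P_7}\,\psi(2)=\psi_* \label{corr}
\end{equation}
has a unique small solution $\vartheta_k(g,\xi)$ near $g=0$, $\xi=0$. The
solution is real analytic, and $\vartheta_k(0,\xi)=0$. Differentiating
Eq.~(\ref{corr}) at $g=0$, we get
\begin{equation}
-i\sum_k(\partial_g\vartheta_k)\,P_k\,e^{-2iD}|{+}{+}\rangle
=\partial_g\big[\psi_*-\psi(2)\big]\,.
\end{equation}
The seven vectors on the left stay linearly independent over the reals for small
$\xi$. With Eq.~(\ref{first}) this implies
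\begin{equation}
\vartheta_k=g\,A_k(\xi)+g^2B_k(g,\xi)\,,
\end{equation}
where $A_k$ and $B_k$ are analytic and the Taylor series of $A_k$ begins at
degree $m+1$ or higher. In our stage $g$ and $\xi$ are $O(s)$. Therefore
$\vartheta_k$, and all its derivatives of order at most $m$ in $\eta_u$ and
$\eta_v$, are $O(s^2)$.

Now expand $\vartheta_k$ as a function of the signs $z_b$,
\begin{equation}
\vartheta_k=\sum_{X}\vartheta_{k,X}\prod_{b\in X}z_b\,,
\end{equation}
where $X$ runs over the subsets of the at most $m$ outer sites of the patch. The
coefficient $\vartheta_{k,X}$ is the average of $\vartheta_k\prod_{b\in X}z_b$
over all signs. For each $b\in X$, the average over $z_b$ is half the difference
between the values at $z_b=\pm1$, and so equals the mean of
$\partial/\partial z_b$ over $[-1,1]$. This derivative is $O(s)$ times a
derivative in $\eta_u$ or $\eta_v$. Consequently
\begin{equation}
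\vartheta_{k,X}=O\big(s^{|X|+2}\big)\,. \label{size}
\end{equation}
The operator which performs the correction (\ref{corr}) for all $z_b$ at once is
\begin{equation}
\prod_{k=1}^7\prod_X\exp\Big(-i\vartheta_{k,X}\,P_k\prod_{b\in X}
\sigma_z^{(b)}\Big)\,,
\end{equation}
because the factors with the same $k$ commute. Every $P_k$ in Eq.~(\ref{seven})
acts nontrivially on \emph{both} $u$ and $v$. Each string therefore has full
support on a tree with $\nu=|X|+1$ bonds, while by Eq.~(\ref{size}) its angle is
$O(s^{\nu+1})$. By (C), it takes the time $O(s^{1+1/\nu})$. There are at most
$7\cdot2^m$ factors, and $\nu\le m+1$. The patches of $M$ are disjoint and of
finitely many types, so they can be corrected in parallel with a bounded number
of pulses. This proves Eqs.~(\ref{Tcorr}) and (\ref{double}).

\emph{The complete sequence.} First we run the Ising evolution for a short time
$\tau$, which gives $\theta_e=\tau$ on all bonds. Then we perform one doubling
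stage for each color $j=0,\dots,\chi-1$, with $s=2^j\tau$. Before stage $j$, the
colors already treated have the phase $(1+\kappa)s$ and the others have the phase
$s$, as required. After the last stage, all bonds have the phase
$2^\chi(1+\kappa)\tau$. Finally we run the Ising evolution until all phases equal
$\pi$. Without the corrections, the durations add up to
\begin{equation}
\tau+(1+\kappa)(2^\chi-1)\tau+\big[\pi-2^\chi(1+\kappa)\tau\big]
=\pi-\kappa\tau\,.
\end{equation}
We realize each of these $\chi+2$ evolutions exactly by (B). Including the
corrections, we obtain
\begin{equation}
T\le(1+\epsilon)(\pi-\kappa\tau)+C\,\tau^{1+1/(4d-1)}\,,
\end{equation}
where $C$ depends only on $d$. Fix $\tau$ so small that all the estimates above
hold, that $2^\chi(1+\kappa)\tau<\pi$, and that $C\tau^{1/(4d-1)}\le\kappa/4$.
Then choose $\epsilon=\kappa\tau/(4\pi)$. This gives $T\le\pi-\kappa\tau/2$.
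Neither these choices nor the bound on the number of pulses depend on the
cluster. We have thus proved Eq.~(\ref{main}), with $\delta_d=\kappa\tau/2$.

\subsection{Lower Bounds}

How much faster could any sequence be? Childs \emph{et al.} \cite{clvv} proved
that the interaction $\sigma_z\otimes\sigma_z$ increases the entanglement entropy
of a pure state by at most $\Gamma\approx1.9123$ bits per unit time, even when
both parties hold arbitrary additional systems.

Cut the cluster between two adjacent lattice hyperplanes. The bonds which cross
the cut form a matching. Up to unitaries on either side, the cluster state
consists of one maximally entangled pair for each of these bonds, so its entropy
equals their number. Each $h_e$ is a sum of three Pauli products with coefficient
$\frac14$. By the Trotter formula and the continuity of the entropy, a crossing
bond contributes at most $3\Gamma/4$ bits per unit time while it is on. Let $t_e$
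be the total time for which $e$ is on. Every bond crosses exactly one such cut,
and summing over the cuts gives
\begin{equation}
\sum_{e\in E}t_e\ge\frac{4|E|}{3\Gamma}\,.
\end{equation}
Since $t_e\le T$, every sequence obeys $T\ge4/(3\Gamma)>0.69$. Hence
Eq.~(\ref{main}) is optimal within a factor $4.6$, for all $d$ and all clusters.

In a pairwise sequence at most $N/2$ bonds are on at any time, and therefore
\begin{equation}
T\ge\frac{8}{3\Gamma}\frac{|E|}{N}>1.39\,\frac{|E|}{N}\,.
\end{equation}
For large cubes $|E|/N\to d$. A time independent of $d$ is thus impossible for
pairwise schemes, whatever two-qubit gates they use.

\subsection{Anisotropic Exchange}

Let all bonds carry the same interaction
$\sum_{pq}\mathcal J_{pq}S_p^{(a)}S_q^{(b)}$, with $a$ on the even sublattice and
$b$ on the odd one. The real tensor $\mathcal J\ne0$ is arbitrary and may include
cross-spin terms. By the singular value decomposition, rotations of the two
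sublattices bring the interaction, up to an irrelevant overall sign, to the form
\begin{equation}
J_xS_x^{(a)}S_x^{(b)}+J_yS_y^{(a)}S_y^{(b)}+J_zS_z^{(a)}S_z^{(b)}
\end{equation}
with $J_z\ge J_y\ge J_x\ge0$. Put $J_z=1$, and let $F_e$ now denote the first two
terms. Then $F_e$ still commutes with $Z_e$ and changes sign under conjugation
with $\sigma_z^{(a)}$, and Eq.~(\ref{reverse}) still holds. Hence (A), (B), (C),
and the two-step scheme are unchanged. The relation behind Eq.~(\ref{gain})
becomes
\begin{equation}
F_e|{+}{+}\rangle=\big(J_x/4-J_yZ_e\big)|{+}{+}\rangle\,,
\end{equation}
so that the additional phase is $J_yg$. If $J_y>0$, we take
$\kappa=J_y/(2\max|w|)$ and $g=2\kappa s/J_y$, and replace $g$ by $J_yg$ in
Eq.~(\ref{double}). Section III.E then applies as before. It gives
$T\le(\pi-\delta)/J_z$, where $\delta>0$ and the number of pulses depend only on
$d$ and $\mathcal J/J_z$.

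The remaining case $J_y=0$ is the pure Ising interaction, and there the statement
is false. Consider a cluster in which some site $a$ has only one neighbor $b$,
for example an open chain. Write the Bloch vector of spin $a$ as $\rho\,\hat n$.
Local rotations do not change $\rho$, and while the bond is on,
\begin{equation}
\dot\rho=-\tfrac12\big\langle(\hat z\times\hat n)\cdot\vec\sigma^{(a)}\,
\sigma_z^{(b)}\big\rangle\,.
\end{equation}
The operator in brackets anticommutes with $\hat n\cdot\vec\sigma^{(a)}$, and its
square is a scalar not exceeding one. Hence
$|\dot\rho|\le\frac12\sqrt{1-\rho^2}$. Since $\rho$ has to go from $1$ to $0$, we
get $T\ge\pi$. Therefore, all cluster states can be created in less than the time
$\pi/J_z$ \emph{if and only if} the exchange is not of pure Ising form.

\section{Physical Realization With Quantum Dots}

The operations in Eq.~(\ref{seq}) are those of the quantum dot proposal of
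Ref.~\cite{ld}: gate voltages switch the exchange, and local Zeeman terms rotate
the spins. The additional requirement is that adjacent barriers can be lowered
together, as is also considered for exchange-only qubits \cite{heinz}. We assume
that the Heisenberg model remains valid in this case, and we neglect the
multi-spin corrections studied in Ref.~\cite{scarola}.

The two-step scheme treats rotations as instantaneous, but Eq.~(\ref{main}) does
not rely on this. Its $n_d+1$ layers of rotations can be applied while the
exchange is off, and each layer takes at most $\pi/\Omega$ at Rabi frequency
$\Omega$. The total elapsed time is then below $\pi/J$ as soon as
$\Omega>(n_d+1)\pi J/\delta_d$. This field is very large, but it is finite and
independent of $N$.

Simultaneous exchange also helps when only few pulses can be afforded. Label the
spins of a square plaquette $1,2,3,4$ in cyclic order. With its four bonds on,
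\begin{equation}
H=\vec S_A\cdot\vec S_B\,,
\end{equation}
where $\vec S_A=\vec S^{(1)}+\vec S^{(3)}$ and
$\vec S_B=\vec S^{(2)}+\vec S^{(4)}$. Let $|0\rangle_A$ and $|1\rangle_A$ be the
two antiparallel product states of spins $1$ and $3$ along $x$. Define
$|0\rangle_B$ and $|1\rangle_B$ in the same way for spins $2$ and $4$, but along
$y$. Their symmetric combinations $t_x$ and $t_y$ are two orthogonal Cartesian
triplet states, and their antisymmetric combinations are singlets.

The Hamiltonian annihilates every state in which $A$ or $B$ is a singlet. The
state $t_x\otimes t_y$ contains only total spins $2$ and $1$, on which $H=1$ and
$H=-1$, so $e^{-i\pi H}$ reverses its sign. Thus
\begin{equation}
e^{-i\pi H}|00\rangle=|00\rangle-t_x\otimes t_y
=\tfrac12\big(|00\rangle-|01\rangle-|10\rangle-|11\rangle\big)\,. \label{plaq}
\end{equation}
On the other hand, the cluster state of the plaquette is
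$\frac12(|00\rangle+|01\rangle+|10\rangle-|11\rangle)$ if $0$ and $1$ stand for
$|{+}{+}\rangle$ and $|{-}{-}\rangle$ on each diagonal. It differs from
Eq.~(\ref{plaq}) only by one-qubit rotations.

For a box with even side lengths in $d\ge2$, one pulse on the thick plaquettes of
Fig.~1, in all parallel planes, therefore replaces two steps of Ref.~\cite{bl}.
Treating the other $2d-2$ matchings with Eq.~(\ref{echo}), we obtain the exact
cluster state with $4d-3$ pulses and $T=(2d-1)\pi/J$. On the square lattice this
means five pulses, compared with eight in Ref.~\cite{bl} and seven in
Ref.~\cite{tan}.

\section{Concluding Remarks}

We have shown that the noncommutativity of Heisenberg couplings does not force
the exact preparation of a cluster state to take $2d$ steps, or a time which
grows with $d$. Two steps suffice in every dimension. Moreover, the least
exchange time of any cluster lies between $0.69/J$ and $(\pi-\delta_d)/J$, and
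the upper bound is reached with a number of pulses independent of the size of the
cluster. The same speedup over the Ising evolution holds for every uniform
exchange tensor of rank at least two. We have not determined the optimal
constant, and our argument gives no useful estimate of $\delta_d$ or $n_d$.
Finding short sequences for the square and the cube would make the two-step
scheme practical for arrays of quantum dots.

\begin{thebibliography}{99}

\bibitem{rb}
R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. \textbf{86}, 5188 (2001).

\bibitem{br}
H. J. Briegel and R. Raussendorf, Phys. Rev. Lett. \textbf{86}, 910 (2001).

\bibitem{ld}
D. Loss and D. P. DiVincenzo, Phys. Rev. A \textbf{57}, 120 (1998).

\bibitem{bl}
M. Borhani and D. Loss, Phys. Rev. A \textbf{71}, 034308 (2005);
quant-ph/0410145.

\bibitem{tan}
T. Tanamoto, Y.-x. Liu, X. Hu, and F. Nori, Phys. Rev. Lett. \textbf{102},
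100501 (2009); arXiv:0804.2290.

\bibitem{dodd}
J. L. Dodd, M. A. Nielsen, M. J. Bremner, and R. T. Thew, Phys. Rev. A
\textbf{65}, 040301(R) (2002).

\bibitem{bennett}
C. H. Bennett, J. I. Cirac, M. S. Leifer, D. W. Leung, N. Linden, S. Popescu,
and G. Vidal, Phys. Rev. A \textbf{66}, 012305 (2002).

\bibitem{meunier}
T. Meunier, V. E. Calado, and L. M. K. Vandersypen, Phys. Rev. B \textbf{83},
121403(R) (2011).

\bibitem{fz}
S. A. Fenner and Y. Zhang, quant-ph/0407125.

\bibitem{fw}
S. Fenner and R. Wosti, arXiv:2502.10602.

\bibitem{fisher}
R. Fisher, H. Yuan, A. Sp\"orl, and S. Glaser, Phys. Rev. A \textbf{79}, 042304
(2009); arXiv:0903.4066.

\bibitem{js}
V. Jurdjevic and H. J. Sussmann, J. Differential Equations \textbf{12}, 313
(1972); V. Jurdjevic, \textit{Geometric Control Theory} (Cambridge University
Press, Cambridge, 1997), Chap. 3.

\bibitem{krener}
A. J. Krener, SIAM J. Control \textbf{12}, 43 (1974).

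\bibitem{hm}
D. S. Hochbaum and W. Maass, J. ACM \textbf{32}, 130 (1985).

\bibitem{cbc}
L. Clinton, J. Bausch, and T. Cubitt, Nat. Commun. \textbf{12}, 4989 (2021);
arXiv:2003.06886.

\bibitem{clvv}
A. M. Childs, D. W. Leung, F. Verstraete, and G. Vidal, Quantum Inf. Comput.
\textbf{3}, 97 (2003); quant-ph/0207052.

\bibitem{heinz}
I. Heinz \textit{et al.}, arXiv:2409.05843.

\bibitem{scarola}
V. W. Scarola and S. Das Sarma, Phys. Rev. A \textbf{71}, 032340 (2005);
cond-mat/0410521.

\end{thebibliography}

\end{document}
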